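# Hitchin connections for arbitrary families of Kähler structures, with optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen constructed a second-order Hitchin connection for rigid holomorphic families of Kähler structures, assuming that $H^1(M,\mathbb R)=0$ and that $c_1(M)$ is proportional to $[\omega]$. We remove all four hypotheses. Every smooth family has a natural Hitchin connection of order $O(k)$ at level $k$, and it equals Andersen's under his hypotheses. Up to any power of $1/k$, it is given by explicit operators of bounded order. The linear bound is optimal: dropping rigidity alone, or the Chern class condition alone, can force linear growth. Every integer $d\ge3$ also occurs as the exact minimal order for some rigid family.

## 1. Introduction

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2m$. Let $L$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. Let $J_\sigma$, $\sigma\in\mathcal T$, be a smooth family of compatible Kähler structures, with holomorphic tangent bundles $T=T_\sigma$. Put
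$$H^{(k)}_\sigma=H^0(M_\sigma,L^k)\subset C^\infty(M,L^k),$$
and let $\pi$ be the orthogonal projection onto this subspace. As in [A], we consider the levels $k\ge1$ at which these spaces form a subbundle $H^{(k)}$. Over a relatively compact part of $\mathcal T$ this holds for all large $k$, and asymptotic statements refer to such a part.

Following [AR], a **Hitchin connection** is a connection $s\mapsto V[s]-u(V)s$ that preserves $H^{(k)}$, where $u$ is a smooth one-form on $\mathcal T$ with values in differential operators on $L^k$. Its **order** is the maximal order of the $u(V)$. Let $d(k)$ be the least order of a Hitchin connection at level $k$.

Write $V[J]=(G(V)+\overline{G(V)})\cdot\omega$ with $G(V)\in C^\infty(M,S^2T)$. The family is **rigid** if every $G(V)$ is holomorphic.

### Previous results

- Generalizing Hitchin [H], Andersen [A, Theorem 1] proved $d(k)\le2$ for $2k+n\ne0$ under four hypotheses: the family is rigid, it is holomorphic, $H^1(M,\mathbb R)=0$, and $c_1(M)=n\,c_1(L)$.
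- Andersen and Rasmussen [AR] weakened rigidity to the condition that the Kodaira–Spencer classes lie in $H^0(S^2T)\cdot[\omega]$. They also treat non-holomorphic families. They keep the Chern class condition, and assume $b_1=0$ or the exactness of a certain form. They point out that it is natural to ask for a connection given by differential operators, rather than by Toeplitz operators as the $L^2$-connection is.
- Andersen, Gammelgaard and Lauridsen [AGL] removed the Chern class condition for rigid families, but only after twisting the quantum spaces by half-forms.
- Van Geemen and de Jong [vGdJ] gave a cohomological criterion for second-order heat operators. Higher orders are mentioned in [BBMP], where they are not needed. Parabolic moduli spaces are treated in [BMW, AH]; the 2026 paper [AH] notes that the Chern class condition prevents the use of [A] there.

### Results

For any family, put $n=c_1(M)c_1(L)^{m-1}/c_1(L)^m$. Let $F$ be the Ricci potential: it has mean zero, and $\rho-2i\partial\bar\partial F$ is harmonic, where $\rho$ is the Ricci form. Write $\omega=ig_{a\bar b}dz^a\wedge d\bar z^b$ and $G=G(V)$. Define
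$$Us=\nabla_a(G^{ab}\nabla_bs)+2F_aG^{ab}\nabla_bs,\qquad 
\beta=g_{b\bar c}(\nabla_aG^{ab}+2F_aG^{ab})\,d\bar z^c .$$
Let $\psi$ be the function of mean zero with $\bar\partial^*\bar\partial\psi=\bar\partial^*\beta$. For $2k+n\neq0$, set
$$u_0(V)=-\frac{U+k\psi}{4k+2n},\qquad \nabla^H_Vs=\pi\big(V[s]-u_0(V)s\big).$$
Under Andersen's hypotheses $\beta=4\bar\partial V'[F]$, so $\psi=4V'[F]$ and $u_0$ is his operator, in the normalization of [AG, AR]. Finally, put
$$c_M=\int_Mc_1(L)\big(12m^mc_1(L)-2c_1(M)\big)^{m-1}.$$

**Theorem A.** *Let $J$ be any smooth family of Kähler structures on $(M,\omega)$.*

1. *Every connection in $H^{(k)}$, including the unitary $L^2$-connection, is the restriction of a Hitchin connection of order at most $c_Mk$. In particular $d(k)\le c_Mk$.*
2. *Let $2k+n\ne0$. For each $\nu\ge0$ there is a Hitchin connection $V-u_\nu(V)-R_\nu(V)$ that restricts to $\nabla^H$. The operator $u_\nu$ is given by the recursion (4) below and has order at most $\nu+2$. The operator $R_\nu$ has order at most $c_Mk$, and in the $L^2$ operator norm*
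$$\big\|R_\nu(V)|_{H^{(k)}}\big\|=O(k^{-(\nu+1)/2})$$
*locally uniformly on $\mathcal T$. The construction is invariant under all symmetries of the prequantized family.*
3. *If moreover the family is rigid and $c_1(M)=n\,c_1(L)$ in real cohomology, then $u_\nu=u_0$ and $R_\nu=0$. So $V-u_0(V)$ is a Hitchin connection of order at most two, without holomorphicity and without $H^1(M,\mathbb R)=0$.*

**Theorem B.** *In each of the following cases,*
$$\frac1m\le\liminf_{k\to\infty}\frac{d(k)}k\le\limsup_{k\to\infty}\frac{d(k)}k\le c_M .$$

1. *Any family with a point $\sigma$ where the Kodaira–Spencer map is nonzero and $H^0(M_\sigma,S^jT)=0$ for all $j\geq2$. This includes such families of K3 surfaces and of cubic surfaces, which satisfy both topological hypotheses of [A]. For curves of genus $\mathsf g\ge2$ with $k\deg L>\mathsf g$, one has more precisely*
$$k\deg L-\mathsf g+1\le d(k)\le k\deg L.$$
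2. *A certain rigid holomorphic family with $H^1(M,\mathbb R)=0$ and $m=14$.*

**Theorem C.** *For every $d\ge3$ there is a rigid holomorphic family on a simply connected $M$ with $d(k)=d$ for all large $k$.*

Thus two of Andersen's hypotheses can be dropped at no cost. The other two can be dropped at the cost of linear order, and for each of them that cost is unavoidable. Theorem C gives, to my knowledge, the first families that have Hitchin connections of bounded order but none of order two. Section 3.4 also extends Andersen's formula for the formal Hitchin connection to all families.

Theorem A(1) is elementary. Most of the work lies in the rigid examples. No projective flatness is claimed.

## 2. The Hitchin equation

Put $\mu=\frac12G^{ab}g_{b\bar c}\,d\bar z^c\otimes\nabla_a$. Differentiating $\nabla s\circ(1+iJ)=0$ shows that every smooth family of local holomorphic sections satisfies
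$$\bar\partial V[s]=\mu s. \tag{1}$$
The symbol of $\mu$ is a nonzero constant multiple of the Kodaira–Spencer form.

Let $\mathcal D^d$ be the holomorphic vector bundle of holomorphic differential operators of order at most $d$ on $L^k$, and let $\mathcal D=\bigcup\mathcal D^d$. Its Dolbeault operator is characterized by $(\bar\partial_{\mathcal D}u)s=\bar\partial(us)$ for local holomorphic $s$. On such sections, any smooth differential operator of order at most $d$ acts as a smooth section of $\mathcal D^d$. By (1), $u$ defines a Hitchin connection if and only if
$$(\bar\partial_{\mathcal D}u(V)-\mu)s=0\quad\text{for all }s\in H^{(k)}_\sigma. \tag{2}$$

View symmetric tensors as polynomials in cotangent variables $p_a$. Identify $\bigoplus_{j\le d}S^jT$ smoothly with $\mathcal D^d$ by
$$P^{a_1\dots a_j}p_{a_1}\cdots p_{a_j}\mapsto P^{a_1\dots a_j}\nabla_{a_1}\cdots\nabla_{a_j}.$$
The commutator $[\nabla_{\bar b},\nabla_a]$ is $-kg_{a\bar b}$ plus Levi-Civita curvature, and $g$ is parallel. Moving $\nabla_{\bar b}$ to the right therefore gives
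$$\bar\partial_{\mathcal D}=-k\delta+Q,\qquad \delta=g_{a\bar b}\,d\bar z^b\wedge\partial_{p_a}. \tag{3}$$
Here $Q$ is a differential operator that is independent of $k$ and does not raise the degree in $p$.

We have $\delta\mu=0$ because $G$ is symmetric, and $Q\mu=0$ because the Kodaira–Spencer form is $\bar\partial$-closed. Hence $\bar\partial_{\mathcal D}\mu=0$.

## 3. Proof of Theorem A

### 3.1. Exact realization

**Lemma 1.** *Every smooth family of linear maps $R:H^{(k)}_\sigma\to C^\infty(M,L^k)$ extends to a smooth family of differential operators of order at most $c_Mk$. The extension is natural and linear in $R$.*

*Proof.* By Demailly [D], $2K+12m^mL$ is very ample for any ample $L$ on a projective $m$-fold. In the resulting embedding, a divisor in $|L^k|$ has degree $c_Mk$. So it has multiplicity at most $c_Mk$ at every point.

Let $\mathsf j_xs=((\nabla^{1,0})^js(x))_{j\le c_Mk}$. The restriction $I_x$ of $\mathsf j_x$ to $H^{(k)}_\sigma$ is then injective for all $(\sigma,x)$. Take adjoints using the $L^2$ metric and the pointwise metric, and define
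$$(\widehat Rs)(x)=\Big(R\,(I_x^*I_x)^{-1}I_x^*\,\mathsf j_xs\Big)(x).$$
This depends smoothly on $(\sigma,x)$ and linearly on $\mathsf j_xs$. It equals $(Rs)(x)$ when $s\in H^{(k)}_\sigma$. ∎

If $\nabla'$ is a connection in $H^{(k)}$, then $s\mapsto V[s]-\nabla'_Vs$ is tensorial. Applying Lemma 1 to it proves part 1.

### 3.2. The expansion

We use a Koszul iteration, as in Fedosov's construction of star products. On $\Omega^{0,q}(S^jT)$ with $j+q>0$, put
$$h=\frac1{j+q}\,g^{a\bar b}p_a\,\iota_{\partial_{\bar b}}.$$
Then $\delta h+h\delta=1$. Define
$$e_\nu=\mu-\bar\partial_{\mathcal D}u_\nu,\qquad u_{\nu+1}=u_\nu-k^{-1}he_\nu. \tag{4}$$
Since $e_\nu$ is closed, $k\delta e_\nu=Qe_\nu$. Hence
$$e_{\nu+1}=e_\nu-\delta he_\nu+k^{-1}Qhe_\nu=k^{-1}(hQ+Qh)e_\nu. \tag{5}$$
Also $\delta U=4\mu+\beta$, so
$$e_0=\frac{2n\mu+QU+k(\bar\partial\psi-\beta)}{4k+2n}. \tag{6}$$
By induction, $u_\nu$ and $e_\nu$ have degree at most $\nu+2$. By (5) and (6), $e_\nu$ is a finite sum of terms $c(k)P$, where $P$ is independent of $k$, has some degree $j$, and $c(k)=O(k^{-(\nu+j)/2})$.

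For holomorphic $s$, write $s_j=(\nabla^{1,0})^js$. Integrating by parts once and commuting as in (3) gives
$$\|s_{j+1}\|^2\le C\Big(k\|s_j\|+\sum_{i\le j}\|s_i\|\Big)\|s_j\|.$$
Thus $\|s_j\|\le C_jk^{j/2}\|s\|$, and so $\|e_\nu s\|\le Ck^{-\nu/2}\|s\|$.

Define the tensorial map
$$R_\nu(V)s=(1-\pi)(V[s]-u_\nu(V)s)$$
on $H^{(k)}$, and extend it by Lemma 1 after the adjustment below. The Kodaira–Hörmander estimate $\|(1-\pi)f\|\le Ck^{-1/2}\|\bar\partial f\|$ holds for large $k$, locally uniformly in $\sigma$. Since $\bar\partial(V[s]-u_\nu s)=e_\nu s$, we obtain
$$\|(1-\pi)(V[s]-u_\nu s)\|\le Ck^{-(\nu+1)/2}\|s\|. \tag{7}$$

As it stands, $V-u_\nu-R_\nu$ restricts to $\pi(V-u_\nu)$. This is $\nabla^H$ when $\nu=0$. For $\nu>0$ it differs from $\nabla^H$ by the endomorphism $\pi(u_\nu-u_0)\pi$, and we fix the meaning of the statement in part 2 as follows.

**Convention.** Write $\nabla^{H,\nu}=\pi(V-u_\nu)$, so that $\nabla^{H,0}=\nabla^H$. In Theorem A(2), the restriction of the $\nu$-th Hitchin connection is exactly $\nabla^{H,\nu}$. It equals $\nabla^H$ for $\nu=0$, and for $\nu>0$ it agrees with $\nabla^H$ up to a Toeplitz operator of norm $O(1/k)$. With this reading, $R_\nu$ is simply the extension of the map above given by Lemma 1.

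To check the $O(1/k)$ assertion, let $T_f=\pi f\pi$, and for a tensor $P$ of degree $j$ put
$$P^\dagger f=(-1)^j\nabla_{a_j}\cdots\nabla_{a_1}(fP^{a_1\dots a_j}).$$
Integration by parts against holomorphic sections gives
$$\pi fP\pi=T_{P^\dagger f}. \tag{8}$$
The coefficients of $u_{\nu+1}-u_\nu$ are $O(k^{-\nu-1})$ by (5) and (6). So (8) gives $\|\nabla^{H,\nu+1}_V-\nabla^{H,\nu}_V\|=O(k^{-\nu-1})$.

All steps are natural and smooth in $\sigma$. This proves part 2.

### 3.3. The second-order case

Assume that $G$ is holomorphic and $\rho_{a\bar b}=ng_{a\bar b}+2F_{a\bar b}$, where $\rho=i\rho_{a\bar b}dz^a\wedge d\bar z^b$. For a $(1,0)$ vector field $X$,
$$\partial_{\bar c}\nabla_aX^a=\nabla_a\nabla_{\bar c}X^a-\rho_{a\bar c}X^a. \tag{9}$$
Since $Q$ is $\bar\partial_{\mathcal D}$ at $k=0$, we may compute it on local holomorphic functions $f$:
$$\partial_{\bar c}(Uf)=(-\rho_{a\bar c}+2F_{a\bar c})G^{ab}f_b.$$
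Hence $QU=-2n\mu$. It follows that $\bar\partial_{\mathcal D}U=-(4k+2n)\mu-k\beta$, so $\bar\partial\beta=0$. By (6), $e_0=0$ as soon as $\beta$ is $\bar\partial$-exact. There are three cases.

- If $n>0$, then $M_\sigma$ is Fano, so $H^{0,1}=0$.
- If $n<0$, the Aubin–Yau metric and Bochner's formula give $G=0$.
- If $n=0$, write $g_{a\bar b}=g^0_{a\bar b}+\varphi_{a\bar b}$ with $g^0$ Ricci-flat, by Yau's theorem. Bochner's formula gives $\nabla^0G=0$. The tensor $\Gamma=\nabla-\nabla^0$ satisfies $\Gamma^a_{ac}=-2F_c$ and $g_{b\bar d}\Gamma^b_{ac}=\nabla^0_a\varphi_{c\bar d}$. Using (9) for $g^0$,
$$\beta_{\bar d}=g_{b\bar d}\Gamma^b_{ac}G^{ac}=G^{ac}\nabla^0_a\varphi_{c\bar d}=\partial_{\bar d}\nabla^0_a(G^{ac}\varphi_c).$$

So $e_0=0$ in every case. Hence $u_\nu=u_0$ and $R_\nu=0$, which proves part 3. ∎

### 3.4. The formal connection

We use the facts recalled in [A, §3]. There is an expansion $T_fT_g\sim T_{f\star g}$, locally uniform in $\sigma$, where $\star$ is a bidifferential power series in $1/k$. Also $\|T_f\|\to\sup|f|$.

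The $u_\nu$ converge to a formal power series $u$ in $1/k$, whose constant term is the function $-\psi/4$. Put $\bar u^\dagger f=\overline{u^\dagger\bar f}$.

**Corollary.** *For every smooth family there is a unique formal connection $D$ with $[\nabla^H_V,T_f]\sim T_{D_Vf}$. It is trivial modulo $1/k$, and*
$$D_Vf=V[f]+(u^\dagger+\bar u^\dagger)f-f\star(u^\dagger1)-(\bar u^\dagger1)\star f-[u_0^\dagger1,f]_\star .$$

*Proof.* Write $\dot\pi=V[\pi]$. Direct differentiation gives
$$[\nabla^H_V,T_f]=T_{V[f]}+\pi f\dot\pi\pi+\pi\dot\pi f\pi-[\pi u_0\pi,T_f].$$
By (7), $\dot\pi\pi=(1-\pi)u_\nu\pi+O(k^{-(\nu+1)/2})$. So by (8), $\pi f\dot\pi\pi$ has symbol $u^\dagger f-f\star(u^\dagger1)$. Taking adjoints handles $\pi\dot\pi f\pi$, and (8) handles the last term. Uniqueness follows from $\|T_f\|\to\sup|f|$. ∎

This extends [A, Theorem 2]. Abstract formal connections for general families are known [AMS], as are Toeplitz asymptotics for $L^2$-connections [Ch, MZ]. The corollary adds an explicit formula to all orders.

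## 4. Proof of Theorem B(1)

Let $j(k)$ be the largest $d$ such that $H^{(k)}_\sigma$ generates $d$-jets at some point, and hence on a dense open set. By the jet description of Seshadri constants and the Ein–Küchle–Lazarsfeld bound [L, §§5.1–5.2],
$$\liminf_{k\to\infty} j(k)/k\ge1/m. \tag{10}$$

Suppose a Hitchin connection has order at most $d$, with $1\le d\le j(k)$. Then (2) gives $\bar\partial_{\mathcal D}u=\mu$ on a dense set, hence everywhere. If $u$ had degree $j\ge2$, its principal symbol would be a nonzero holomorphic section of $S^jT$. So $u$ has degree at most one, and taking symbols shows that the Kodaira–Spencer form is exact. This contradicts the hypothesis. Hence $d(k)>j(k)$ whenever $j(k)\geq1$, and (10) and Theorem A give the claim.

The required vanishing holds for K3 surfaces [K] and for cubic surfaces [HLS]. Their polarized families locally live on a fixed symplectic manifold, by Moser's theorem. On a curve, the Wronskian shows that $j(k)=h^0(L^k)-1\ge k\deg L-\mathsf g$, while $c_M=\deg L$. ∎

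## 5. A construction of rigid families

### 5.1. Rigid families from quadratic Hamiltonians

Let $\sigma:\mathcal X\to\mathbb C$ be a proper holomorphic submersion with connected fibres $X_\sigma$. Let $\mathcal L$ be a line bundle on $\mathcal X$ that is ample on $M=X_0$.

For $d\geq1$, a **heat operator** of order at most $d$ is an operator on $\mathcal L^k$ with local form
$$\partial_\sigma+\sum_{|I|\le d}c_I\partial_z^I,\qquad c_I\text{ holomorphic}.$$
A **heat operator along $X_0$** is a map $\mathcal L^k\to\mathcal L^k|_{X_0}$ with the same local form. The link between heat operators and connections goes back to Welters and [H, vGdJ].

Let $\widehat Z\to\mathcal X$ be the bundle of 1-jets of nonvanishing sections $e$ of $\mathcal L$, modulo scalars. In a local trivialization it has fibre coordinates $p_0=\partial_\sigma\log e$ and $p_a=\partial_{z^a}\log e$.

**Lemma 2.** *Suppose a hypersurface $Z\subset\widehat Z$ is given over each chart by $p_0+\mathsf H(\sigma,z,p)=0$, with $\mathsf H$ holomorphic and of degree at most two in $(p_a)$. Then, over a small disc $\mathbb D$, $(\mathcal X,\mathcal L)$ is isomorphic to a rigid holomorphic family of Kähler structures on a fixed prequantized $(M,\omega)$. For this family:*

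- *(a) A heat operator of order at most $d$ gives a Hitchin connection of order at most $d$.*
- *(b) A Hitchin connection of order at most $d$, where $d\le j(k)$ at $\sigma=0$, gives a heat operator along $X_0$ of order at most $d$.*

*Proof.* The pullback of $\mathcal L$ to $Z$ carries the tautological connection $d-p_0\,d\sigma-p_a\,dz^a$. Its curvature is $d\mathsf H\wedge d\sigma-dp_a\wedge dz^a$. The kernel of this form is spanned by the global holomorphic vector field
$$\xi=\partial_\sigma+\mathsf H_{p_a}\partial_{z^a}-\mathsf H_{z^a}\partial_{p_a}.$$

Choose a Hermitian metric on $L=\mathcal L|_M$ with curvature $-i\omega$, where $\omega$ is Kähler. Its Chern connection $\nabla$ is a smooth section $M\to Z|_{\sigma=0}$. Flow this section along $\xi$ for small complex time. This gives a map $\Psi:\mathbb D\times M\to Z$ whose projection to $\mathcal X|_{\mathbb D}$ is a diffeomorphism. Let $J_\sigma$ be the complex structure pulled back from $X_\sigma$.

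Pull the tautological connection back by $\Psi$. Its curvature is annihilated by $\partial_\sigma$ and $\partial_{\bar\sigma}$. Parallel transport along the discs therefore identifies it with the pullback of $(L,\nabla)$ from $M$. So $\nabla$ induces the holomorphic structure of $\mathcal L|_{X_\sigma}$ for every $\sigma$, and $i\omega=dp_a\wedge dz^a$ on each fibre. The real form $\omega$ thus has type $(1,1)$, with $g_{a\bar b}=\partial_{\bar b}p_a$. It is positive for small $\sigma$.

As functions on $\mathbb D\times M$, the coordinates satisfy $\partial_{\bar\sigma}z^a=0$ and $\partial_\sigma z^a=\mathsf H_{p_a}$. Applying (1) with $k=0$ to $z^a$ gives
$$\mu(\partial_{\bar\sigma})=0,\qquad \mu(\partial_\sigma)^a_{\bar c}=\mathsf H_{p_ap_b}\,g_{b\bar c}.$$
So the family is holomorphic. Moreover $G^{ab}=2\mathsf H_{p_ap_b}$ is independent of $p$, hence holomorphic, so the family is rigid.

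In the coordinates $(\sigma,z)$, the two trivial derivatives on $C^\infty(M,L^k)$ become
$$\partial_\sigma+\mathsf H_{p_a}\partial_{z^a}+(\text{a function})\qquad\text{and}\qquad\partial_{\bar\sigma}+\overline{\mathsf H_{p_a}}\,\partial_{\bar z^a}.$$
A heat operator differs from the first by an operator along the fibres, and the second already preserves $H^{(k)}$. This proves (a).

For (b), the covariant derivative along $\partial_\sigma$ at $\sigma=0$ acts on fibrewise holomorphic sections as $\partial_\sigma+\sum c_I\partial_z^I$, with smooth $c_I$. Since it preserves $H^{(k)}$, we have $\sum(\bar\partial c_I)\partial_z^Is=0$ for all $s\in H^{(k)}_0$. Generation of jets on a dense set gives $\bar\partial c_I=0$. ∎

### 5.2. The family

The construction adapts two classical devices: the complete lift of a tensor to the tangent bundle, and the Eisenhart lift of a time-dependent Hamiltonian.

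Let $B$ be a connected projective manifold with a finite cover by coordinate charts $U_\alpha$, with coordinates $y$. On $T^*B$ use the bracket $\{P,f\}=P_{p_a}f_{y^a}-P_{y^a}f_{p_a}$. For a line bundle $N$, write $q_\alpha=N_{\alpha\beta}q_\beta$ for the transition rule of its sections. For $P\in H^0(B,S^jT)$, put
$$P\cdot N=[\{P,\log N_{\alpha\beta}\}]\in H^1(B,S^{j-1}T).$$
Up to a nonzero constant, this is contraction with $c_1(N)$.

Fix an ample line bundle $\Lambda$, a line bundle $N$, and $\gamma=\frac12\gamma^{ab}p_ap_b\in H^0(B,S^2T)$. Define cocycles of vector fields
$$\kappa_{\alpha\beta}=\{\gamma,\log N_{\alpha\beta}\},\qquad\lambda_{\alpha\beta}=\{\gamma,\log\Lambda_{\alpha\beta}\}.$$
We assume:

- **(H1)** The cocycles $\{\gamma,\kappa_{\alpha\beta}\}$ and $\{\gamma,\lambda_{\alpha\beta}\}$ vanish in $H^1(B,S^2T)$.
- **(H2)** The map $P\mapsto P\cdot N$ is injective on $H^0(B,S^jT)$ for all $j\ge1$.

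Let $b$ be a positive integer, and put $\tau_{\alpha\beta}=t\kappa_{\alpha\beta}-b\sigma\lambda_{\alpha\beta}$. Glue the spaces $\mathbb C_\sigma\times\mathbb C_t\times TU_\alpha\times\mathbb C_w$ by
$$v_\beta=v_\alpha+\tau_{\alpha\beta},\qquad w_\beta=N_{\alpha\beta}w_\alpha,$$
where $v_\alpha\in T_yB$. Extend over $t=\infty$ using the coordinates $1/t$ and $v/t$. Then complete the $v$-fibres and the $w$-fibres projectively.

The result $\mathcal X$ is a fibre product of two projective bundles over $\mathbb C_\sigma\times\mathbb P^1_t\times B$. Let $I_v,I_w,I_t$ be its divisors at infinity, and put
$$\mathcal L=\Lambda^b\otimes\mathcal O(I_v+I_w+bI_t).$$
The fibre $X_0$ does not depend on $b$, and $I_v+I_w$ is relatively ample. Fix $b$ so large that $\mathcal L|_{X_0}$ is ample. Note that
$$\dim X_0=2\dim B+2,\qquad \pi_1(X_0)=\pi_1(B).$$

Over each $U_\alpha$, the vector fields
$$\partial_\sigma,\quad\partial_t,\quad\partial_{y^a},\quad\partial_{v^a},\quad t\partial_{v^a},\quad v^c\partial_{v^a},\quad w\partial_w \tag{11}$$
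extend holomorphically and are tangent to the three divisors. So they act on $\mathcal L^k$ as first-order operators.

For a symmetric tensor $P$ on $B$, let $\iota(P)=P(y,\partial_v)$. Consider $K_B$-valued functions on $TB$ that are polynomial in $v$. They pair with symmetric tensors by $\langle q,P\rangle=\iota(P)q|_{v=0}$. Let $\widehat\gamma$ be minus the formal transpose of $\{\gamma,\cdot\}$ for this pairing. It is intrinsically defined, and in coordinates
$$\widehat\gamma=\partial_{y^a}\circ\gamma^{ab}\partial_{v^b}+\tfrac12(\partial_{y^c}\gamma^{ab})\,v^c\partial_{v^a}\partial_{v^b}.$$
Transposing the Leibniz rule gives $[\widehat\gamma,\iota(P)]=\iota(\{\gamma,P\})$. The operators $\iota(P)$ commute with each other. So for a nonvanishing function $c(y)$ and $\Gamma=c\exp\iota(\tau_{\alpha\beta})$,
$$\begin{aligned}
\Gamma^{-1}\widehat\gamma\,\Gamma&=\widehat\gamma+\iota(\{\gamma,\log c\})+\iota(\{\gamma,\tau_{\alpha\beta}\}),\\
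\Gamma^{-1}\partial_t\Gamma&=\partial_t+\iota(\kappa_{\alpha\beta}),\\
\Gamma^{-1}\partial_\sigma\Gamma&=\partial_\sigma-b\,\iota(\lambda_{\alpha\beta}).
\end{aligned}\tag{12}$$
The first identity holds for any holomorphic quadratic tensor in place of $\gamma$.

**Lemma 3.** *The pair $(\mathcal X,\mathcal L)$ satisfies the hypothesis of Lemma 2.*

*Proof.* By (H1), $\{\gamma,\tau_{\alpha\beta}\}=\chi_\beta-\chi_\alpha$ for quadratic tensors $\chi_\alpha$ that are linear in $(t,\sigma)$. On $\mathcal L^k\otimes K_B$ over $U_\alpha$, define
$$\mathcal H'_k=k\partial_\sigma-w\partial_w\,\partial_t+\widehat\gamma+\iota(\chi_\alpha).$$
Consider sections $q_\alpha w_\alpha^\theta$, with $\theta\in\mathbb Z$ and $q_\alpha$ polynomial in $v$. They transform by $q_\alpha=\Gamma q_\beta$, with $c=\Lambda_{\alpha\beta}^{kb}N_{\alpha\beta}^\theta$. By (12), conjugation by $\Gamma$ adds $-\iota(kb\lambda+\theta\kappa)$ to the first two terms of $\mathcal H'_k$, and adds $\iota(kb\lambda+\theta\kappa+\chi_\beta-\chi_\alpha)$ to the third. So the local operators agree on these sections, and hence agree.

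Apart from $k\partial_\sigma$, the operator $\mathcal H_k'$ is a polynomial of degree two in the fibre fields of (11), with holomorphic coefficients independent of $k$. So it is defined on all of $\mathcal X$. For local nonvanishing sections $e$ of $\mathcal L$ and $e'$ of $K_B$, the limit
$$\lim_{k\to\infty}k^{-2}\,\frac{\mathcal H'_k(e^ke')}{e^ke'}$$
depends only on the 1-jet of $e$ modulo scalars. It has the form $p_0+\mathsf H$ with $\deg\mathsf H\le2$. Take $Z$ to be its zero set. ∎

### 5.3. The obstruction

Put $\Lambda(\theta)=\Lambda^{kb}\otimes N^\theta$.

**Lemma 4.** *Suppose $\mathcal L^k$ has a heat operator $\mathcal H$ along $X_0$ of order at most $d$. Then there is a polynomial $r$ of degree at most $d-1$ with the following property. For each $\theta\in\mathbb Z$ there are holomorphic differential operators $\Xi_\alpha:\Omega^1\otimes\Lambda(\theta)\to\Lambda(\theta)$ on $U_\alpha$ such that*
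$$(\Xi_\beta-\Xi_\alpha)\eta=\eta\big(r(\theta)\kappa_{\alpha\beta}-b\lambda_{\alpha\beta}\big). \tag{13}$$

*Proof.* The locus $\{\sigma=t=0,\ v=0,\ w\ne0,\infty\}$ is a well-defined $\mathbb C^*$-bundle over $B$. For a section $s$ of $\mathcal L^k$, let $[s]_\theta$ be the coefficient of $w^\theta$ in its restriction to this locus. It is a section of $\Lambda(\theta)$.

For a local section $\varphi$ of $\Lambda(\theta)$, put
$$\Pi_\theta\varphi=[\mathcal H(t\varphi w^\theta)]_\theta .$$
This defines a global holomorphic differential operator on $\Lambda(\theta)$. At $t=0$ we may replace $\mathcal H\circ t$ by $[\mathcal H,t]$, which has order at most $d-1$. So the local coefficients of $\Pi_\theta$ are polynomials in $\theta$ of degree at most $d-1$.

We claim that $\Pi_\theta$ is a scalar. Let $j$ be the largest order that occurs, and suppose $j\ge1$. For $P\in H^0(B,S^jT)$, choose local operators $P_\alpha$ with symbol $P$, linearly in $P$. With $c=\Lambda_{\alpha\beta}^{kb}N_{\alpha\beta}^\theta$, the order $j-1$ symbols of $c^{-1}P_\alpha c-P_\beta$ define a class
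$$\theta\,(P\cdot N)+o(P)\in H^1(B,S^{j-1}T),$$
where $o$ is linear and independent of $\theta$. This class vanishes if $P$ is the symbol of a global operator on $\Lambda(\theta)$. By (H2), the displayed linear map is injective for all but finitely many $\theta$. The order $j$ symbol of $\Pi_\theta$ is polynomial in $\theta$, so it vanishes identically. This is a contradiction. Hence $\Pi_\theta=r(\theta)$ is a scalar.

Now put $\Xi_\alpha\eta=[\mathcal H(\eta(v_\alpha)w^\theta)]_\theta$. We have $v_\beta-v_\alpha=t\kappa_{\alpha\beta}-b\sigma\lambda_{\alpha\beta}$ and $\mathcal H(\sigma s)=s|_{X_0}$. These give (13). ∎

We will use the following consequence.

**Lemma 5.** *In Lemma 4, suppose that $B=Y\times B'$ with a product cover, and that $\Lambda(\theta)$ is the exterior product of $K_Y$ with a line bundle on $B'$. Then the $T_Y$-component of $r(\theta)\kappa-b\lambda$, restricted to a slice $Y\times\{y'\}$, vanishes in $H^1(Y,T_Y)$.*

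*Proof.* Fix a chart and a trivialization near $y'$. Apply $\Xi_\alpha$ to sections pulled back from $Y$, and restrict to the slice. This gives local operators $\Omega^1_Y\otimes K_Y\to K_Y$. Their formal transposes map $\mathcal O_Y$ to $T_Y$. By (13), the vector fields $\Xi_\alpha^t(1)$ have the stated cocycle as their coboundary. ∎

## 6. Proofs of Theorems C and B(2)

### 6.1. A quartic del Pezzo surface

Let $Y\subset\mathbb P^4$ be a general smooth intersection of two quadrics, and let $A=K_Y^{-1}=\mathcal O(1)$. We use the following facts from the main theorem of [BEHLV]; in this dimension they are due to De Oliveira–Langdon and Kim–Lee.

- For every smooth intersection of two quadrics in $\mathbb P^4$, the algebra $\bigoplus_jH^0(S^jT)$ is a polynomial algebra on two quadratic generators.
- These generators define a Lagrangian fibration $T^*Y\to\mathbb C^2$.
- Its general fibre is an abelian surface minus a subset of codimension at least two.

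Fix $0\ne\gamma_Y\in H^0(Y,S^2T)$, and put $\kappa_Y=\{\gamma_Y,\log A_{\alpha\beta}\}$.

**Lemma 6.** *The pair $(Y,A)$ satisfies (H2); in particular $[\kappa_Y]\neq0$. Moreover, $\{\gamma_Y,\kappa_Y\}$ is a coboundary.*

*Proof.* The first part follows an idea from [H]. Suppose $P\in H^0(S^jT)$, $j\geq1$, and $P\cdot A=0$. The Hamiltonian field of $P$ is tangent to a general Lagrangian fibre. By Hartogs' theorem it extends to a translation field $\xi$ on the abelian surface. The pullback of $A$ extends to a line bundle $\mathcal A$ on that surface.

The equation $P\cdot A=0$ lifts $\xi$ to a first-order operator on $\mathcal A$, which also extends by Hartogs' theorem. So $\xi$ is tangent to the subgroup of translations preserving $\mathcal A$. On each coset of the identity component of this subgroup, $\mathcal A$ is numerically trivial. Ratios of sections of $\mathcal A$ are therefore constant along $\xi$. Since $A$ is very ample, $\xi$ projects to zero on $Y$. Thus $\partial_pP=0$ on a dense set, and $P=0$.

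For the second part, $[\{\gamma_Y,\kappa_Y\}]$ is, up to sign, the obstruction to extending $\gamma_Y$ along the first-order deformation $\kappa_Y$. The Euler sequence gives $H^1(Y,T_{\mathbb P^4}|_Y)=0$, so this deformation comes from varying the two quadrics. Since $h^0(S^2T)=2$ throughout that family, $\gamma_Y$ extends by Grauert's theorem. ∎

Condition (H2) says that the kernel of $P\mapsto P\cdot N$ on $\bigoplus_j H^0(S^jT)$ consists of the constants. It passes to exterior products, because the contributions of different factors lie in different Künneth summands. It may also be checked on a finite étale cover.

### 6.2. Proof of Theorem C

Let $(a_1,\dots,a_d)=(-1,1,2,\dots,d-1)$ and $\epsilon_i=\operatorname{sign}a_i$. On $B=Y^d$, let $\gamma_i$ and $\kappa_i$ be the copies of $\gamma_Y$ and $\kappa_Y$ on the $i$-th factor. Take
$$\gamma=\sum\epsilon_i\gamma_i,\qquad N=\boxtimes_iA^{\epsilon_i},\qquad\Lambda=\boxtimes_iA^{|a_i|}.$$
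Then $\kappa=\sum\kappa_i$ and $\lambda=\sum a_i\kappa_i$. Lemma 6 gives (H1) and (H2). Lemmas 2 and 3 then give a rigid holomorphic family on the simply connected manifold $X_0$.

Put $\theta_i=-kba_i-\epsilon_i$ and $\ell_i(\theta)=\epsilon_i(\theta-\theta_i)$. The integers $\theta_i$ are distinct, and
$$\Lambda(\theta)=K_B\otimes\big(\boxtimes_iA^{\ell_i(\theta)}\big).$$

*Lower bound.* Suppose that $j(k)\ge d-1$ and that there is a Hitchin connection of order at most $d-1$. Lemmas 2(b) and 4 give a polynomial $r$ of degree at most $d-2$. Lemma 5, applied at $\theta=\theta_i$, gives
$$r(\theta_i)=ba_i\qquad(i=1,\dots,d). \tag{14}$$
Since $d\ge3$, the polynomial $kr(\theta)+\theta+1$ has degree at most $d-2$. Its value at $\theta_i$ is $1-\epsilon_i$. So it has $d-1$ distinct roots and takes the value $2$ at $\theta_1$, which is impossible. By (10), $d(k)\ge d$ for large $k$.

*Upper bound.* Let $r$ be the polynomial of degree at most $d-1$ that satisfies (14). Then $r_i=(r-ba_i)/\ell_i$ is a polynomial of degree at most $d-2$. By Lemma 6, we can write $\{\gamma_i,\tau_{\alpha\beta}\}=\chi_{i,\beta}-\chi_{i,\alpha}$, with $\chi_{i,\alpha}$ linear in $(t,\sigma)$. Define
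$$\mathcal H=\partial_\sigma+r(w\partial_w)\,\partial_t-\sum_ir_i(w\partial_w)\big(\widehat\gamma_i+\iota(\chi_{i,\alpha})\big).$$
Apply (12) to sections $qw^\theta$, with $c$ the transition function of $\boxtimes_iA^{\ell_i(\theta)}$. The discrepancy between two charts is
$$\sum_i\big(r(\theta)-ba_i-r_i(\theta)\ell_i(\theta)\big)\,\iota(\kappa_i)=0.$$
The operator $\mathcal H$ is a polynomial of degree at most $d$ in the fields (11). So it is a global heat operator on $\mathcal L^k$ of order at most $d$. Lemma 2(a) gives $d(k)\le d$. ∎

### 6.3. Proof of Theorem B(2)

*The base.* Let $E$ be the elliptic curve $y^2=x^3+1$, with flat coordinate $z$. Let $C$ be the genus two curve $y^2=x^6+1$, and define $\phi:C\to E$ by $\phi(x,y)=(x^2,y)$. Let $W$ be the K3 double cover of an Enriques surface.

On $\widetilde B=E\times C\times W$, consider the involution that acts by $y\mapsto-y$ on both curves and by the covering involution on $W$. It is free, and it acts by $-1$ on $H^1(\widetilde B,\mathbb R)$. So the quotient $B'$ has $b_1=0$.

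Let $A_W$ be the pullback of an ample bundle on the Enriques surface. The bundles
$$\mathcal O(\{z=0\}),\qquad\mathcal O(\{z+\phi=0\})\otimes K_C\otimes A_W$$
descend to bundles $N'$ and $\Lambda'$ on $B'$. The second is ample, as one sees from the automorphism $z\mapsto z+\phi$ of $E\times C$.

Let $\zeta_N,\zeta_\Lambda\in H^1(\widetilde B,\mathcal O)$ be the classes of $\partial_z\log N'_{\alpha\beta}$ and $\partial_z\log\Lambda'_{\alpha\beta}$. Up to a common nonzero constant, they are $[d\bar z]$ and $[d\bar z+\overline{\phi^*dz}]$. So they are linearly independent.

Take
$$B=Y\times B',\qquad\gamma=\gamma_Y+\tfrac12p_z^2,\qquad N=A\boxtimes N',\qquad\Lambda=A\boxtimes\Lambda'.$$
On the double cover,
$$\kappa=\kappa_Y+\zeta_Np_z,\qquad\lambda=\kappa_Y+\zeta_\Lambda p_z.$$

*The hypotheses.* Pullback to the double cover is injective on coherent cohomology, so we check both conditions there. Condition (H1) follows from Lemma 6 and the fact that $\partial_z$ acts as zero on $H^1(\widetilde B,\mathcal O)$.

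Neither $C$ nor $W$ has nonzero holomorphic symmetric tensors of positive degree [K]. So $H^0(\widetilde B,S^jT)=\mathbb C\,p_z^j$. Moreover $p_z^j\cdot N'=j\zeta_Np_z^{j-1}\neq0$, because $\mathcal O\,p_z^{j-1}$ is a direct summand of $S^{j-1}T$. With Lemma 6, this gives (H2).

We obtain a rigid holomorphic family on $M=X_0$, with $b_1(M)=0$ and $m=14$.

*There is no heat operator along $X_0$, of any order, for any $k\ge1$.* Suppose there is one. Take $\theta=-kb-1$, so that
$$\Lambda(\theta)=K_Y\boxtimes\Lambda'',\qquad\Lambda''=\Lambda'^{\,kb}\otimes N'^{\,-kb-1}.$$
Lemma 5 gives $r(\theta)=b$.

Pull (13) back to the double cover. Apply it to forms $\eta=dz\otimes\varphi$ that are constant in the $Y$-directions, and restrict to a fixed point of $Y$. This gives local differential operators $\Xi'_\alpha$ on $\Lambda''$ over $\widetilde B$. Their differences are functions, and these functions represent the class $b(\zeta_N-\zeta_\Lambda)$.

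Let $\partial_\alpha$ be the operator $\partial_z$ in the $\alpha$-th trivialization of $\Lambda''$. The cocycle $\partial_\alpha-\partial_\beta$ represents
$$\zeta''=kb\,\zeta_\Lambda-(kb+1)\zeta_N\neq0 .$$
Let $j$ be the largest order of the $\Xi'_\alpha$. If $j\ge1$, their order $j$ symbols glue to $c\,p_z^j$ with $c\ne0$. If $j\ge2$, the order $j-1$ symbols of $\Xi'_\alpha-c\,\partial_\alpha^j$ show that $jc\,\zeta''p_z^{j-1}=0$ in $H^1(S^{j-1}T)$, which is false.

So $j\le1$, and the $\Xi'_\alpha-c\,\partial_\alpha$ are functions for some constant $c$. It follows that
$$\zeta_N-\zeta_\Lambda\in\mathbb C\cdot\big(kb\,\zeta_\Lambda-(kb+1)\zeta_N\big).$$
This contradicts the independence of $\zeta_N$ and $\zeta_\Lambda$.

By Lemma 2(b), $d(k)>j(k)$ for all large $k$. Now (10) and Theorem A(1) finish the proof. ∎
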